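# Middle levels Gray codes for multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of listing the submultisets of a multiset whose size lies in an interval $[k,l]$, adding or removing one element in each step. For ordinary sets and symmetric intervals, such listings exist by the middle levels theorem and its extension to all central levels. We prove both theorems for multisets of odd size $N$, provided that the number $n$ of distinct elements is large in terms of the ratio between the largest and the average multiplicity. In particular, there is an absolute constant $n_0$ such that the middle two levels of $\{0,1,\ldots,m\}^n$ have a Hamilton cycle whenever $n\ge n_0$ and $nm$ is odd, however large $m$ is. For either parity of $N$, we also obtain saturating cycles and tight enumerations for every interval of at least two levels inside $[\delta N,(1-\delta)N]$, for fixed $\delta>0$ and large $n$.

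## 1. Introduction

A combinatorial Gray code lists the objects of some class so that consecutive objects differ by a small change; see [Knu11, Müt23]. Two of the oldest examples list all subsets of a set, and all subsets of a fixed size. Both have long been known to extend to multisets. The problem in between, where the size is confined to an interval, is much harder even for sets. This paper treats it for multisets.

A multiset with multiplicities $m_1,\ldots,m_n\ge1$ has size $N:=\sum_i m_i$. We write $m:=\max_i m_i$. Its submultisets are the vertices of the grid
$$P:=\{0,\ldots,m_1\}\times\cdots\times\{0,\ldots,m_n\},$$
in which two vertices are adjacent if they differ by a unit vector $\mathbf e_i$. *Level $r$* consists of the vertices with coordinate sum $r$, and $P_{[k,l]}$ is the subgraph induced by levels $k,\ldots,l$. For $m=1$ the grid is the $n$-cube.

**Theorem 1** ([Müt16, GMM23])**.** *If $m=1$ and $n\ge3$ is odd, then $P_{[k,n-k]}$ has a Hamilton cycle for all $0\le k<n/2$.*

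The case of two levels is the middle levels conjecture of Havel and of Buck and Wiedemann, proved by Mütze. The general case is due to Gregor, Mička and Mütze.

The graph $P_{[k,l]}$ is bipartite, and its classes $U$ and $V$, with $|U|\le|V|$, usually have different sizes. Gregor and Mütze [GM18] considered two substitutes for Hamilton cycles in this situation. A *saturating cycle* visits all of $U$. A *tight enumeration* is a cyclic listing of all vertices whose total $\ell_1$-length attains the lower bound $2|V|$. Their results and Theorem 1 provide both for every interval of levels of the cube, apart from degenerate cases. This suggests the following question.

**Question 2.** For which multisets and intervals does $P_{[k,l]}$ have a saturating cycle and a tight enumeration? In particular, if $N$ is odd, does $P_{[k,N-k]}$ have a Hamilton cycle?

Two obstructions appear that are absent for sets. Let $N=2k+1$ and consider the middle two levels.

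- *Small dimension.* For $\{0,\ldots,m\}^3$ with odd $m\ge3$, the graph is a hexagonal patch of the honeycomb. Its vertices of degree 2 force the entire boundary cycle, which misses the interior.
- *A dominant multiplicity.* If $m_n>S:=m_1+\cdots+m_{n-1}$, then the vertex $(m_1,\ldots,m_{n-1},k-S)$ has degree 1.

### 1.1. Our results

Our main result extends Theorem 1 to multisets whose dimension is large and whose largest multiplicity is comparable to the average one.

**Theorem 3.** *For every $\kappa\ge1$ there is an $n_0$ such that the following holds. If $n\ge n_0$, $m\le\kappa N/n$ and $N$ is odd, then $P_{[k,N-k]}$ has a Hamilton cycle for all $0\le k<N/2$.*

The hard cases follow from our second result, which needs neither symmetry nor a parity condition.

**Theorem 4.** *For every $\kappa\ge1$ and $\delta>0$ there is an $n_0$ such that the following holds. If $n\ge n_0$, $m\le\kappa N/n$ and $\delta N\le k<l\le(1-\delta)N$, then $P_{[k,l]}$ has a saturating cycle and a tight enumeration.*

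The thresholds do not depend on $m$. We record two special cases of Theorem 3.

**Corollary 5.** *There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$.*

1. *If $N=nm$ is odd and $0\le k<N/2$, then the words in $\{0,\ldots,m\}^n$ with digit sum in $[k,N-k]$ have a cyclic listing in which each step changes one digit by $\pm1$.*
2. *If $N=\binom n2$ is odd and $0\le k<N/2$, then the permutations of $n$ elements with between $k$ and $N-k$ inversions have a cyclic listing by transpositions, each changing the number of inversions by one. In other words, the central levels of the Bruhat order have a Hamilton cycle.*

For the second part, encode $\pi$ by $x_i=|\{j>i:\pi_j<\pi_i\}|\in\{0,\ldots,n-i\}$. Increasing $x_i$ by one transposes $\pi_i$ with the smallest larger entry to its right.

Our proofs are probabilistic, and they do not give a practical value of $n_0$ or an efficient generation algorithm. We also leave open the asymmetric intervals outside the range of Theorem 4.

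### 1.2. Related work

Gray codes for the whole grid and for a single level are treated in [Knu11, RS96]. The proofs of Theorem 1, including the short proof for two levels in [GMN18], rely on Dyck words and lexical matchings. Our argument is independent of them. A different extension of the middle levels theorem, to permutations of multisets, is studied in [GMeM23]. Dong and Mao [DM26] consider alternating Hamilton cycles in the comparability graph of the whole grid.

Recent general Hamiltonicity criteria such as [BJ26, Müy26] concern regular graphs whose degree is at least polylogarithmic in their order. Our graphs are in general irregular. For fixed $n$ they have bounded degree and arbitrarily large order and diameter.

Several of our ideas have predecessors. Gluing a cycle factor along short cycles is the standard method in this area, and our 6-cycle switch is of the kind used in [GMN18]. Our flows between levels use Harper's product construction [Har74], which Falgas-Ravry, Räty and Tomon [FRT23] used to obtain evenly spread flows in grids. Networks of switches completed by matchings appear in [DMM+24, Müy26]. The local lemma is used for Hamiltonicity in globally sparse graphs in [LMSS26]. We also rely on a theorem of Aharoni and Berger [AB06].

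### 1.3. Outline of this paper

In Section 2 we construct a fractional matching with controlled weights. In Section 3 we plant a sparse but connected network of paths and switches. In Section 4 we complete it to a cycle factor in which every cycle meets the network, and so prove Theorem 4. In Section 5 we treat wide symmetric intervals explicitly and prove Theorem 3.

## 2. Fractional matchings

Throughout Sections 2–4 we assume the hypotheses of Theorem 4, put $G:=P_{[k,l]}$, and take $n$ large. Implied constants depend only on $\kappa$ and $\delta$. Distances are $\ell_1$-distances. *Layer $r$* is the set of edges between levels $r$ and $r+1$.

For a function $g$ on edges, its *vertex sum* at $x$ is $g(x):=\sum_{e\ni x}g(e)$. For a walk $W$ of odd length, let $\chi_W$ be the alternating sum of the indicators of its edges, beginning with $+$. Its vertex sums are 1 at both ends of $W$ and 0 elsewhere.

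Put $\eta:=\delta/(4\kappa)$ and call a coordinate $j$ *long* if $m_j\ge\eta m$. At each vertex $x$ of $G$, the averages of $x_j$ and of $m_j-x_j$ are at least $4\eta m$. Hence
$$|\{j:x_j\ge\eta m\}|\ge\eta n\quad\text{and}\quad|\{j:m_j-x_j\ge\eta m\}|\ge\eta n.\tag{1}$$

### 2.1. Flows between consecutive levels

The level sizes of a product of chains are symmetric and log-concave. We need a quantitative version of the latter fact.

**Lemma 6.** *Fix $\eta'>0$ and let $t$ be large. Let $B$ be a product of $t$ chains of length at most $m$, with total length $T$ and level sizes $B_b$. If $\eta'tm\le b\le T-\eta'tm$, then*
$$\log\frac{B_{b+1}}{B_b}=O(1/m),\qquad \log\frac{B_b^2}{B_{b-1}B_{b+1}}=\Theta\Big(\frac1{tm^2}\Big),$$
*with constants depending only on $\eta'$.*

*Proof.* Take independent $X_j\in\{0,\ldots,m_j\}$ with $\Pr(X_j=a)\propto e^{\zeta a}$, and choose $\zeta$ so that $S=\sum X_j$ has mean $b$. If $\zeta<0$ then $\mathbb EX_j\le1/|\zeta|$. This bound and its symmetric counterpart give $|\zeta|\le1/(\eta'm)$, so each $X_j$ is uniform up to constant factors. At least $\eta't$ chains have length at least $\eta'm$. Thus $\sigma^2:=\operatorname{Var}S=\Theta(tm^2)$.

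For such a chain and $|\xi|\le\pi$, comparison with the uniform distribution gives
$$1-|\mathbb Ee^{i\xi X_j}|^2=\mathbb E\big(1-\cos\xi(X_j-X_j')\big)=\Omega(\min(1,m^2\xi^2)),$$
where $X'_j$ is an independent copy. Summation by parts gives $|\mathbb Ee^{i\xi X_j}|=O(1/(m|\xi|))$. Consequently $|\mathbb Ee^{i\xi S}|\le(1+m^2\xi^2)^{-\Omega(t)}$.

After substituting $\xi=u/\sigma$, this provides an integrable majorant, even with an extra factor $u^2$. Write $p_a=\Pr(S=a)$. Fourier inversion and the central limit theorem yield, uniformly as $t\to\infty$,
$$\sigma p_b\to\tfrac1{\sqrt{2\pi}},\qquad\sigma^2(p_{b\pm1}-p_b)\to0,\qquad\sigma^3(2p_b-p_{b-1}-p_{b+1})\to\tfrac1{\sqrt{2\pi}}.$$
So $p_{b+1}/p_b=1+o(1/\sigma)$ and $p_b^2/(p_{b-1}p_{b+1})=1+(1+o(1))/\sigma^2$. Since $p_a\propto e^{\zeta a}B_a$, the lemma follows. ∎

A *flow* is a random rule for moving one edge upwards that maps the uniform distribution on each level to the uniform distribution on the next. On the product of two chains $i,j$, a flow is obtained by raising coordinate $i$ with probability
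$$q_{ij}=\frac{x_i+1}{a+2}\ \text{ if }a<\min(m_i,m_j),\qquad q_{ij}=\frac{m_i-x_i}{m_i+m_j-a}\ \text{ if }a\ge\max(m_i,m_j),\tag{2}$$
where $a=x_i+x_j$. In the remaining range one always raises the coordinate of the longer chain.

Let $A$ be a product of one or two chains, with total length $T$ and level sizes $A_a$. Define
$$\theta_A(a):=\frac1{m^2|A|A_a}\sum_{a'\le a<a''}A_{a'}A_{a''}(a''-a').$$
For one chain this equals $(a+1)(T-a)/(2m^2)$. In general,
$$\theta_A(a)=O(1),\quad\text{and}\quad\theta_A(a)=\Omega(1)\ \text{ if }\min(a+1,T-a)=\Omega(m).\tag{3}$$
For the upper bound, the double sum divided by $|A|$ equals both $\sum_{a'\le a}A_{a'}(T/2-a')$ and $\sum_{a''>a}A_{a''}(a''-T/2)$, and we use unimodality. For the lower bound, $A_a/|A|=O(1/m)$, while the levels up to $a$ and the levels from $(T+a+1)/2$ on each contain a constant fraction of $A$.

For an edge $e=(x,x+\mathbf e_i)$ of $P$ and $j\ne i$, put
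$$\psi_0(e):=\frac{(x_i+1)(m_i-x_i)}{m^2},\qquad\psi_j(e):=q_{ij}\,\theta_{\{i,j\}}(x_i+x_j),\qquad\varphi(e):=\psi_0(e)+\frac1{n-1}\sum_{j\ne i}\psi_j(e).$$
Then $\varphi=O(1)$. A translation in $O(1)$ coordinates other than $i$ changes $\varphi(e)$ by $O(1/n)$.

**Lemma 7.** *There are a constant $\gamma\in(0,1/10]$ and a flow on $P$ whose transition probabilities satisfy*
$$\Omega(\varphi(e)/n)\le w_0(e)\le O\big((\varphi(e)\log n+n^{-\gamma})/n\big)$$
*for every edge $e$ of $G$.*

*Proof.* We recall the product construction from [Har74]. Suppose that two products of chains $A$ and $B$ have flows. On level $r$ of $A\times B$, the level of the $A$-part has distribution $\mu_r(a)\propto A_aB_{r-a}$. Use the flow of $A$ with probability
$$q=\frac1{\mu_r(a)}\sum_{a'\le a}\big(\mu_r(a')-\mu_{r+1}(a')\big),$$
and the flow of $B$ otherwise. Log-concavity gives $0\le q\le1$. This rule transforms $\mu_r$ into $\mu_{r+1}$, so it is a flow.

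Order the coordinates at random and cut them into blocks of sizes $1,2,1,2,\ldots$, where the last block may be smaller. Apply the construction recursively, with $A$ the first block and $B$ the rest. Thus the blocks are offered the step one after another. Let $w_0$ be the average over all orders.

Fix $e=(x,x+\mathbf e_i)$, and let $R_t$ be the set of the last $t$ coordinates. Call $t$ *regular* if the sums of $x_j$ and of $m_j-x_j$ over $R_t$ are both at least $2\eta tm$. By Hoeffding's inequality, $t$ is irregular with probability $O(e^{-\Omega(t)})$, even conditional on the positions of two coordinates.

Suppose that the block $A$ is offered the step *at time $t$*, meaning that it begins $R_t$. If $t$ is regular and exceeds a constant, Lemma 6 gives $\mu_r(a)=\Theta(A_a/|A|)$. It also shows that $\rho(a):=B_{r+1-a}/B_{r-a}$ is $\Theta(1)$, and that $\rho(a'')-\rho(a')=\Theta((a''-a')/(tm^2))$. As $\mu_{r+1}\propto\rho\mu_r$, we obtain
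$$q=\frac{\sum_{a'\le a<a''}\mu_r(a')\mu_r(a'')(\rho(a'')-\rho(a'))}{\mu_r(a)\sum_{a'}\mu_r(a')\rho(a')}=\Theta(\theta_A(a)/t).\tag{4}$$

For the lower bound, $\{i\}$ is a block with time at least $n/2$ with probability $\Omega(1)$. Each $\{i,j\}$ is such a block with probability $\Omega(1/n)$. Conditional on any one of these events, all $t\ge n/2$ are regular with probability $1-o(1)$. By (3) and (4), the earlier blocks then all decline with probability $\Omega(1)$. Hence $w_0(e)=\Omega(\varphi(e)/n)$.

For the upper bound, the block of $i$ has any given time $t$ with probability $O(1/n)$. By (4), the times $t\ge\sqrt n$ contribute $O(\varphi(e)\log n/n)+e^{-\Omega(\sqrt n)}$.

Now condition on a time $t<\sqrt n$ and expose the earlier blocks in order. At a regular time $t'\ge\sqrt n$, the analogue of (1) holds in $R_{t'}$. So if the next block is a pair, it has $\theta=\Omega(1)$ with probability $\Omega(1)$. The probability that all these blocks decline is therefore at most
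$$\prod_{t'}(1-\Omega(1/t'))+e^{-\Omega(\sqrt n)}=O(n^{-2\gamma})$$
for a suitable $\gamma$. The times $t<\sqrt n$ thus contribute
$$O(1/n)\sum_t\Big(n^{-2\gamma}/t+\min(n^{-2\gamma},e^{-\Omega(t)})\Big)=O(n^{-1-\gamma}).\qquad∎$$

From now on $\varepsilon:=n^{-\gamma}$.

### 2.2. Heavy edges and shifts

Let $V$ be the class of $G$ that contains level $l$, and let $U$ be the other class. If $l-k$ is odd, we assume by symmetry that $|V|\ge|U|$.

**Lemma 8.** *There are numbers $\Omega(1/(nm^2))\le\lambda_r\le1$ with the following properties.*

1. *The function $w$ that equals $\lambda_rw_0$ on layer $r$ has vertex sums 1, except on those of the levels $k,l$ that belong to $V$. On each such level, its vertex sums have a common value $\omega$ with $\Omega(1)\le\omega\le1$.*
2. *There is a set of layers, called full, on which $\lambda_r=\Omega(1)$. It includes the first and last layers, and every level meets a full layer.*

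*Proof.* Let $L_r$ be the size of level $r$ of $P$, with $L_{-1}=0$. Put $d_r:=L_r-L_{r-1}$ and $\Psi_r:=d_r+d_{r-2}+\cdots$, so that $\Psi_{r-1}+\Psi_r=L_r$. For $\delta N/2\le r\le N/2$, Lemma 6 and symmetry give
$$L_r/L_{r-1}=\Theta(1),\qquad\log(L_r/L_{r-1})=\Omega\big((N/2-r+1)/(nm^2)\big).$$
In particular $d_r=\Omega(L_r/(nm^2))$. By log-concavity $d_r/L_r$ is nonincreasing, so $d_{r-1}=\Omega(d_r)$.

For $\delta N-1\le r\le N/2$ it follows that
$$\Psi_r=\Omega(L_r-L_{\lceil\delta N/2\rceil})=\Omega(L_r).$$
The alternating sum of all level sizes is 0 or 1, so $|\Psi_r-\Psi_{N-1-r}|\le1$. Therefore $\Psi_r=\Theta(L_r)$ for all $k-1\le r\le l$.

If $l-k$ is even, take $\lambda_r=\Psi_r/L_r$ and declare all layers full.

If $l-k$ is odd, take $\lambda_r=\Phi_r/L_r$ with $\Phi_r:=\Psi_r+(-1)^{r-k}\Psi_{k-1}$. Then $\Phi_{r-1}+\Phi_r=L_r$, $\Phi_{k-1}=0$ and $\Phi_l=|V|-|U|\ge0$. Declare the layers with $r-k$ even to be full. For the other layers we have
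$$\Phi_r=d_{k+1}+d_{k+3}+\cdots+d_r=\Phi_l-d_{r+2}-\cdots-d_l.$$
This is at least $d_r$ if $r\le N/2$, and at least $-d_{r+2}=d_{N-1-r}$ otherwise. ∎

For $e$ in layer $r$, let $s(e):=\lambda_r\varphi(e)$. Then
$$\Omega(s(e)/n)\le w(e)\le O\big((s(e)\log n+\varepsilon)/n\big).\tag{5}$$

At each vertex $x$ of $G$, (1) and (3) give $\Omega(n^2)$ pairs $\{j,h\}$ for which $\theta_{\{j,h\}}$ is $\Omega(1)$ at both $x_j+x_h$ and $x_j+x_h-1$. In (2), the probabilities of the edges leaving a vertex sum to 1, and those of the edges entering it sum to at least $1/2$. So $\varphi$ sums to $\Omega(n)$ over the edges of $P$ above $x$, and also over those below $x$.

Consequently there are a constant $c_0>0$ and disjoint sets $J^+(x),J^-(x)$ of $\Omega(n)$ coordinates such that the edges from $x$ to $x+\mathbf e_j$, $j\in J^+(x)$, and to $x-\mathbf e_h$, $h\in J^-(x)$, have $\varphi\ge2c_0$.

For each level fix a full layer that meets it. Those of the above edges that lie in this layer are the *frame edges* at $x$. Their other ends are the *frame neighbors* of $x$. An edge is *heavy* if it lies in a full layer and has $\varphi\ge c_0$.

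Let $W$ be a connected subgraph or a walk with $O(1)$ vertices, and fix a base vertex $x_0$ of $W$. A *shift* for $W$ is a vector $\tau=\mathbf e_j-\mathbf e_h$, where the coordinates $j\in J^+(x_0)$ and $h\in J^-(x_0)$ are constant on $W$. There are $\Theta(n^2)$ shifts. For $x\in W$, let $x^\tau$ be $x+\mathbf e_j$ or $x-\mathbf e_h$, whichever is reached through the layer fixed for $x$.

Since translations change $\varphi$ only slightly, both edges of the *side path* $(x,x^\tau,x+\tau)$ are heavy. So are translates of frame edges by $O(1)$ shifts. Heavy edges and their translates by a shift have weight $\Omega(1/n)$.

### 2.3. Usable edges

When $m$ is large, the heavy edges need not connect $G$, and other edges can have weights that tend to zero with $m$. We now find a connected set of edges whose weights are bounded below independently of $m$.

Let $c_1\le c_0/2$ be a sufficiently small positive constant. A coordinate $j$ is *centered* if $x_j=\lfloor m_j/2\rfloor$. An edge $e$ with direction $i$ is *usable* if one of the following holds.

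- (U1) It lies in a full layer, and $\psi_j(e)\ge c_1$ for some $j\in\{0,\ldots,n\}\setminus\{i\}$.
- (U2) Eight long coordinates other than $i$ are centered on $e$.

Heavy edges are usable. Each usable edge $e$ has a set $I(e)$ of at most nine witnessing coordinates: it stays usable under translations that preserve levels and vanish on $I(e)$.

**Lemma 9.** *The usable edges form a connected spanning subgraph of $G$. Moreover, $w$ can be modified, preserving its vertex sums and (5), so that $w(e)\ge n^{-20}$ for all usable edges.*

*Proof.* We repeatedly use that two vertices of a box that lie in an interval of at least two levels are connected within that box and interval.

Call a vertex *central* if nine long coordinates are centered. All edges at such a vertex are usable. The vertices with nine given centered coordinates form a connected set, and any two of these sets intersect because $m=o(N)$. So it suffices to join every vertex $x$ to a central vertex. We do so within a full layer.

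Let $d_0:=\lfloor\eta m/4\rfloor$, let $0\le d\le d_0$, and let $i\ne j$ be long. An edge of this layer with direction $i$ satisfies (U1) in each of the following cases:

- (a) both its values of $x_i$ lie in $[d_0,m_i-d_0]$;
- (b) they lie in $[d,m_i-d_0]$, and $x_j=m_j-d$;
- (c) they lie in $[d_0,m_i-d]$, and $x_j=d$.

Indeed, in (a) we have $\psi_0\ge(\eta/4)^2$. For the additional edges in (b), the lower end has $x_i+x_j\ge m_j$, so $q_{ij}\ge(m_i-x_i)/(m_i-x_i+d)\ge1/2$ by (2). For the additional edges in (c), it has $x_i+x_j<m_i$, so $q_{ij}\ge(x_i+1)/(x_i+d+2)\ge1/2$. In both cases (3) gives $\psi_j=\Omega(1)$.

Take $d\le d_0$ maximal such that $x_i\in[d,m_i-d]$ for all long $i$. If $d=d_0$, then (a) allows all long coordinates to move freely in these ranges.

Otherwise some long coordinate is at an end of its range, say $x_j=d$. The other case is analogous. By (c), we can raise another coordinate with value at least $\eta m$ to the top of its range, while lowering further such coordinates to values at least $d_0$. By (1) there is enough room for this. Now fix these two extreme coordinates. By (b) and (c), all other long coordinates move freely in $[d,m_i-d]$.

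In either case, (1) leaves total room $\Omega(nm)$ both upwards and downwards. We can therefore center nine long coordinates. This proves connectivity.

Edges satisfying (U1) have weight $\Omega(n^{-2})$. All edges have weight $\Omega(n^{-2}m^{-4})$, since $\psi_0\ge m^{-2}$. For each edge $e=xy$ satisfying (U2), name its eight centered coordinates $j_1,h_1,\ldots,j_4,h_4$. Choose $t_1,\ldots,t_4$ independently and uniformly from $\{0,\ldots,d_0\}$, and put $\tau=\sum_at_a(\mathbf e_{j_a}-\mathbf e_{h_a})$. Let $W$ go from $x$ to $x+\tau$ by a shortest path in a full layer, cross $e+\tau$, and return likewise to $y$. Add $n^{-20}(1_e-\mathbb E\chi_W)$ to $w$. This preserves the vertex sums.

A given edge can lie on $W$ for only $O(n^9)$ edges $e$, since centering eight of its coordinates recovers an end of $e$. As a middle edge it therefore loses $O(n^{-11}m^{-4})$ in total. The other edges of these walks satisfy $\psi_0=\Omega(1)$, so they have weight $\Omega(1/n)$, and they change by $O(n^{-11})$. Thus all weights change by a factor $1+o(1)$, apart from the gain of $n^{-20}$ on the edges satisfying (U2). ∎

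From now on $w$ denotes the modified function.

## 3. A network for gluing cycles

Put $\Lambda:=\lceil\log^2n\rceil$ and $p:=\Lambda^{-100}$. We use the Lovász local lemma in the following way. Each bad event is attached to a point of $\mathbb Z^n$, with $n^{O(1)}$ events per point. It depends only on independent choices made within distance $O(1)$ of that point, and it has probability $e^{-\Omega(\Lambda)}$. A ball $B(y,r)\subseteq\mathbb Z^n$ of constant radius has $O(n^r)$ points, so all bad events can be avoided simultaneously, whatever the size of $G$.

### 3.1. Random sets

A family of connected subgraphs, each with $O(1)$ vertices, is *$(\alpha,R)$-sparse* if the following holds for all $y\in\mathbb Z^n$ and all directions $i$.

- For $1\le r\le R$, at most $\alpha n^r$ members meet $B(y,r)$.
- For $2\le r\le R$, at most $\alpha n^{r-1}$ members have an edge of direction $i$ with its lower end in $B(y,r)$.

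Let $W$ be connected with at most 250 vertices. Consider pairs of shifts $\tau=\mathbf e_j-\mathbf e_h$ and $\tau'=\mathbf e_{j'}-\mathbf e_{h'}$ with four distinct coordinates. A *pattern* on $W$ is a list of $\nu\le250$ distinct expressions $x+\sigma$ with levels in $[k,l]$, where $x\in W$ and $\sigma$ is a nonempty subsum of $\mathbf e_j-\mathbf e_h+\mathbf e_{j'}-\mathbf e_{h'}$. Each choice of $(\tau,\tau')$ turns the pattern into $\nu$ distinct vertices. A vertex set is *$\rho$-rich* if, for every pattern, it contains all these vertices for at least a fraction $\rho^\nu/2$ of the choices. In particular, it contains $\Omega(\rho n)$ frame neighbors of every vertex.

**Lemma 10.** *There are disjoint vertex sets $X_1,X_2,Y,Z,Z^\circ$ and $V_0\subseteq V$ with the following properties.*

1. *The sets $X_1,X_2,Y$ are $\Lambda^{-1}$-rich. The sets $Z,Z^\circ$ are $p$-rich and $(O(p),10)$-sparse.*
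2. *There are graphs $\Gamma$ on $Z$ and $\Gamma^\circ$ on $Z^\circ$, consisting of frame edges, in which all degrees are $\Theta(\Lambda)$. Their edge sets are $(O(p\Lambda),10)$-sparse.*
3. *There are weights $\tilde w=\Theta(w)$ on $G-V_0$ with vertex sums 1 on $U$ and in $[1-O(\varepsilon),1]$ on $V\setminus V_0$.*

*Proof.* Assign each vertex independently to at most one of the six sets. For the first five, use the probabilities $\Lambda^{-1}$ and $p$ as indicated. On an exceptional level of Lemma 8 with $\omega\le1-\varepsilon$, use the probability $1-\omega-\varepsilon$ for $V_0$. No other vertices enter $V_0$. Also mark each frame edge independently with probability $\Lambda/(pn)$. Let $\Gamma$ and $\Gamma^\circ$ consist of the marked edges inside $Z$ and $Z^\circ$.

A pattern has $\Theta(n^4)$ choices. For an expression whose subsum has $t\ge1$ terms, there are $O(n^t)$ possible vertices, each occurring in $O(n^{4-t})$ choices. The squared influences sum to $O(n^7)$, so McDiarmid's inequality gives richness with the required failure probability.

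Chernoff's bound gives the degrees and the vertex counts in balls. An edge belongs to $\Gamma$ with probability at most $p\Lambda/n$. The edges of one direction split into two matchings, within which these events are independent. This gives the second sparsity condition.

Finally, consider $u\in U$ next to a level from which $V_0$ is sampled. By (5) and Hoeffding's inequality, the fraction of its weight towards that level that avoids $V_0$ is $\omega+\varepsilon\pm n^{-0.3}$. Rescale the surviving edges to restore this weight. The vertex sums on that level become $(1+O(n^{-0.3}))\,\omega/(\omega+\varepsilon)$, as required. The local lemma completes the proof. ∎

### 3.2. Connecting the clusters

We call the components of $\Gamma$ *clusters*. Each has $2^{\Omega(\Lambda)}=n^{\omega(1)}$ vertices. Indeed, a finite subgraph of $\mathbb Z^n$ with minimum degree $d$ has at least $2^d$ vertices, by induction applied to the two extreme slices in a nonconstant coordinate.

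**Lemma 11** ([AB06])**.** *Suppose that each edge of a $4D$-edge-connected multigraph conflicts with at most $D\ge1$ other edges. Then there is a spanning tree without conflicts.*

This is a special case of [AB06, Theorem 4.5]. That theorem says that a complex contains a basis of a matroid if, for each set $S$ complementary to a flat, its restriction to $S$ has connectivity parameter at least the rank of the contraction to $S$. For the complex of conflict-free sets, this parameter is at least $|S|/(2D)$ by the total domination bound [Mes03]. If deleting $S$ leaves $t\ge2$ components, then $|S|\ge2Dt$, while the rank in the graphic matroid is $t-1$.

A set of edges is *scattered* if their pairwise distances exceed 100.

**Lemma 12.** *There is a scattered set $\Delta$ of usable edges inside $Z$ such that $\Gamma\cup\Delta$ is connected. There is likewise a set $\Delta^\circ$ for $\Gamma^\circ$.*

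*Proof.* Contract the clusters, and let usable edges conflict if their distance is at most 100. Each edge has $O(n^{101})$ conflicts. By Lemma 11, it suffices to exclude a partition of $Z$ into two nonempty unions of clusters with fewer than $n^{102}$ usable edges between them. Suppose there is one, and let $X$ be the set of ends of these edges.

From any vertex $x$ of $G$, take a random walk of 104 steps. Each step goes to a uniformly random frame neighbor in $Z$, in a direction not used before. The walk is at a given vertex after $t$ steps with probability at most $\Lambda^{O(1)}n^{-t}$, and only if that vertex has distance $t$ from $x$.

Let $e=xy$ be usable. Take independent walks from $x$ and $y$, ending at $x'$ and $y'$. Together with $e$ they form a walk $W$ from $x'$ to $y'$. Translate $W$ by 52 successive shifts, using new coordinates outside $I(e)$. Choose each shift uniformly among those for which the new translate and the side paths at both ends lie in $Z$. By richness there are $n^2/\Lambda^{O(1)}$ choices each time.

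The side paths and the final translate form a walk of usable edges in $Z$ from $x'$ to $y'$. Each vertex of this walk determines $x'$, or $y'$, or all 52 shifts, up to $O(1)$ possibilities. So the walk meets $X$ with probability at most $|X|\Lambda^{O(1)}n^{-104}=o(1)$.

Thus $x'$ and $y'$ lie on the same side of the partition with probability $1-o(1)$. As they are independent, one side contains each of them with probability at least $0.9$. By Lemma 9, this side is the same for all starting vertices.

Let $S$ be the other side. The walk from each $z\in S$ meets $X$ with probability at least $0.9$. Summing over $z$ gives
$$0.9|S|\le|X|\sum_{t\le104}O(n^t)\Lambda^{O(1)}n^{-t}<n^{103}.$$
This is impossible, because $S$ contains a cluster. ∎

### 3.3. Strands and switches

Suppose that for each member $W$ of a family $\mathcal W$ we are given a connected subgraph $H_W(\tau,\tau')$ of $G$, of the same shape for all pairs of shifts. Its vertices are vertices of $W$ together with at most $\nu$ *new* vertices given by a pattern. Each edge is a translate of an edge of $W$ or has one of the four shift directions.

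**Lemma 13.** *Let $\mathcal W$ be $(\alpha,R+4)$-sparse, where $R$ is constant, $\alpha\ge p$ and $\alpha\Lambda^{\nu+2}=o(1)$. Let $X$ be $\Lambda^{-1}$-rich. Then one can choose shifts for every $W$ so that all new vertices are distinct and lie in $X$, and the graphs $H_W$ form an $(O(\alpha\Lambda^{\nu+2}),R)$-sparse family.*

*Proof.* For each $W$, sample $\Lambda^2$ independent candidates from the choices whose new vertices lie in $X$. Compared with one unrestricted choice, this multiplies expected counts by at most $2\Lambda^{\nu+2}$. We estimate the counts for one unrestricted choice.

If $\sigma$ has $t\ge1$ terms, then $x+\sigma=y$ has probability $O(n^{-t})$ and requires $x\in B(y,t)$. So $y$ is a new vertex $O(\alpha)$ times in expectation.

If $x$ has distance $d>r$ from $y$, then $x+\sigma\in B(y,r)$ requires $d\le r+4$. It also requires that at least $d-r$ shift coordinates lie in the support of $y-x$, which has probability $O(n^{r-d})$. Summing over $d$ bounds the first sparsity count by $O(\alpha n^r)$ in expectation.

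For translated edges of direction $i$, the same calculation gives $O(\alpha n^{r-1})$. An edge in a shift direction has direction $i$ with probability $O(1/n)$. Conditional on this, the first calculation applies with center $y$ or $y+\mathbf e_i$, which again gives $O(\alpha n^{r-1})$.

By Chernoff's bound and the local lemma, we may assume that the family of all candidates has the claimed sparsity, and that every vertex is new in at most $\Lambda$ candidates. Each candidate then shares new vertices with $O(\Lambda)$ others. Apply Lemma 11 to a star with one bundle of $\Lambda^2$ parallel edges for each $W$. ∎

We next describe the switch. Let $ab$ be an edge with $b=a+\mathbf e_i$, and take shifts $\tau,\tau'$ as above. Write $a_S:=a-\mathbf e_{h'}+\sum_{t\in S}\mathbf e_t$, so that $a=a_{h'}$ and $b=a_{ih'}$. We call
$$Q=(a_{jh'},\,a_j,\,a_{jj'},\,a_{j'},\,a_{ij'},\,a_i,\,a_{ij})$$
a *switch path* for $ab$. The symmetric difference with the 6-cycle $(a,b,a_i,a_{ij},a_j,a_{jh'})$ turns $Q$ and $ab$ into two paths on the same vertices, one from $a$ to $a_{jh'}$ and one from $b$ to $a_{ij}$. If $Q$ and $ab$ lie on different cycles of a cycle factor, this *switch* glues them into one cycle.

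Put $\alpha:=p\Lambda^{21}=\Lambda^{-79}$.

**Lemma 14.** *There are disjoint paths of heavy edges, called strands, one starting at each $z\in Z$, with the following properties.*

1. *Each strand has odd length at least 3, and its vertices other than $z$ lie in $X_1\cup X_2$.*
2. *The strands form an $(\alpha,2)$-sparse family.*
3. *Each cluster has a cyclic order in which the strand of each vertex contains a switch path for the first edge of the next strand. These switch paths are disjoint from all first edges.*

*Proof.* Apply Lemma 13 to the single vertices $z\in Z$ and the edges $zz^\tau$. We obtain disjoint frame edges $zz^*$ with $z^*\in X_1$, which form an $(O(p\Lambda^3),6)$-sparse family.

By Sekanina's theorem [Sek60], each cluster has a cyclic order in which consecutive vertices $z,z'$ are joined by a path of length at most 3 in $\Gamma$. Let $W$ be this path extended by $z^*$ and $z'^*$. Each edge of $\Gamma$ lies in $O(\Lambda^2)$ of the paths $W$, so they are $(O(p\Lambda^3),6)$-sparse.

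Let $a$ be the lower end of the edge $z'z'^*$. The path $H_W$ follows the side path from $z^*$ to $z^*+\tau$, and then follows $W+\tau$ to $a+\tau$. It steps to $a+\mathbf e_j=a_{jh'}$ and traverses the switch path for $z'z'^*$. If needed to make its length even, it ends with the additional vertex $a_{ij}-\mathbf e_h$.

All these edges are heavy, and there are at most 15 new vertices. Apply Lemma 13 with $X=X_2$, and prepend $zz^*$ to $H_W$. ∎

## 4. Saturating cycles

### 4.1. Rerouting weight

Put $Z':=Z\setminus V(\Delta)$. A *reservoir* is either $Y$, with $\rho=\Lambda^{-1}$, or $Z'$, with $\rho=p$.

For an edge $e=xy$, choose frame neighbors $x_1$ of $x$ and $y_1$ of $y$ independently and uniformly in the reservoir. Then choose a shift $\tau$ for $(x_1,x,y,y_1)$ uniformly among those for which all inner vertices of the walk
$$(x,\ x_1,\ x_1^\tau,\ x_1+\tau,\ x+\tau,\ y+\tau,\ y_1+\tau,\ y_1^\tau,\ y_1,\ y)$$
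lie in the reservoir. There are $\Omega(\rho n)$ choices for each neighbor and $\Omega(\rho^6n^2)$ for $\tau$. This also holds for $Z'$, because the scattered set $\Delta$ excludes only $O(1)$ neighbors and $O(n)$ shifts.

The *route* $R_e$ is the expectation of $\chi$ for this walk. It has the same vertex sums as $1_e$. We write
$$R_e=D_x+D_y+T_e+S_e,$$
where $D_x,D_y\ge0$ come from the first and last edge, $T_e\ge0$ from the middle edge $e+\tau$, and $S_e$ from the other edges. The function $D_x$ does not depend on $e$, and its values are $O(1/(\rho n))$. Both $D_x$ and $S_e$ are supported on heavy edges.

If the edge $f$ has distance $d$ from $e$, then $T_e(f)=S_e(f)=0$ for $d>2$. Otherwise
$$T_e(f)=O(\rho^{-7}n^{-2}),\qquad|S_e(f)|=O(\rho^{-7}n^{-\max(2,d+1)}).\tag{6}$$
Indeed, the edge $x_1x_1^\tau$ has distance at most 1 from $e$ and determines two random directions. The next two edges determine three random directions, up to $O(1)$ possibilities. The same holds at $y$.

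**Lemma 15.** *There is a set $V_1\subseteq V\cap Z^\circ$ such that $\hat G:=G-V_0-V_1$ has the following property. For every matching $F$ consisting of strand edges and edges of $\Delta$, the graph $\hat G-V(F)$ has a fractional perfect matching satisfying (5).*

*Proof.* We first move the deficits $1-\tilde w(v)$ into $Z^\circ$. For $v\in V\setminus V_0$, choose a random frame neighbor $v_1\in Z^\circ$, and then a random frame neighbor $v_2\in Z^\circ$ of $v_1$. Add $(1-\tilde w(v))\,\mathbb E(1_{vv_1}-1_{v_1v_2})$ to $\tilde w$, simultaneously for all $v$. This changes only heavy edges, each by $O(\varepsilon/(p^2n))$. The new deficits $d(v)$ lie in $[0,O(\varepsilon/p^2)]$ and vanish outside $V\cap Z^\circ$. Their sum is the integer $|V\setminus V_0|-|U|$.

List $Z^\circ$ in depth-first order along a spanning tree of $\Gamma^\circ\cup\Delta^\circ$. Let $V_1$ consist of the vertices at which the integer part of the partial sums of $d$ increases. Then $d-1_{V_1}$ has total sum 0. Its sum over the descendants of any vertex, which form an interval of the list, has absolute value at most 1. Solving from the leaves upwards gives a function $g^\circ$ on the tree edges with $|g^\circ|\le1$ and vertex sums $d-1_{V_1}$.

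Given $F$, put $X:=V_1\cup V(F)$. Let $\tilde w_X$ be the restriction of $\tilde w$ to the edges that meet $X$, and let
$$g:=\tilde w_X+g^\circ-1_F.$$
Then $g(x)=0$ on $X$, and $\tilde w-\tilde w_X+g$ has vertex sums 1 on $\hat G-V(F)$. We replace $g$ by $\sum_eg(e)R_e$, using the reservoir $Y$.

There is one exception. For the values of $g^\circ-1_F$ on $\Delta\cup\Delta^\circ$ we use longer routes. They have the same first and last steps, but translate $(x_1,x,y,y_1)$ by eleven successive shifts within $Y$, on new coordinates outside $I(e)$. Their middle edges are usable.

The terms $D_x$ add up to $g(x)D_x$, which vanishes for $x\in X$. So the resulting function lives on $\hat G-V(F)$ and has vertex sums 1. It remains to check (5), which includes nonnegativity.

By sparsity and (5), we have $g(x)=O(\alpha\Lambda)$ for all $x$. Moreover, $\sum_{e\ni x}|g(e)|$ is $O(\Lambda)$ on $X\cup Z^\circ$ and $O(\alpha\Lambda)$ elsewhere. Hence $|g|$ sums to $O(\alpha\Lambda n^r)$ over the edges that meet a ball of radius $r\in\{1,2\}$. The contributions to an edge $f$ are as follows.

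- The terms $D_x$ and $S_e$ affect only heavy edges. By (6) they contribute $O(\alpha\Lambda^8/n)=o(1/n)$.
- The terms $T_e$ arising from $g^\circ-1_F$ involve $O(\alpha n)$ edges $e$, by the second sparsity condition. They contribute $o(1/n)$, and only if $f$ is a translate of a heavy edge.
- The terms $T_e$ arising from $\tilde w_X$ are nonnegative. They involve $O(\alpha n^2)$ edges, each with $s(e)=s(f)+O(1/n)$. So they preserve the upper bound in (5).
- At most two longer routes affect $f$, since $\Delta$ and $\Delta^\circ$ are scattered. As a middle edge, $f$ changes by at most $\Lambda^{O(1)}n^{-22}$, which is negligible by Lemma 9. As any other inner edge, it is heavy and changes by at most $\Lambda^{O(1)}n^{-2}$.

This proves the lemma. ∎

### 4.2. Forcing every cycle through the network

**Lemma 16.** *The graph $\hat G$ has a cycle factor that contains $\Delta$ and all strands, and in which every cycle contains a strand.*

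*Proof.* In a bipartite graph, the support of a fractional perfect matching contains a perfect matching. So by Lemma 15, $\hat G$ has a perfect matching $M$ that contains the odd-numbered edges of all strands.

Let $F$ consist of the even-numbered strand edges and $\Delta$. This is a matching. Let $w'$ be the fractional perfect matching of $G':=\hat G-V(F)$ given by Lemma 15. Call a vertex *free* if it lies on no strand. Then $M$ matches the free vertices among themselves, while the vertices of $Z'$ belong to $G'$ and are not free.

Each free $u\in U$ has $w'$-weight at least $p_0=\Omega(p)$ towards $Z'$, where $p_0\le p$. On the edges at $u$, write $w'=a+b$ with $a,b\ge0$, so that $a$ is supported on edges to $Z'$ and $a(u)=p_0$.

Give the vertices $v\in V$ of $G'$ independent labels $t_v\in\{1,2,\ldots\}$ with distribution $\pi(t)=p_0(1-p_0)^{t-1}$. Give each free $u\in U$ the label of its partner in $M$. Let $L$ be minimal with $(1-p_0)^L\le\varepsilon$, so that $\pi(t)\ge p_0\varepsilon$ for $t\le L$. For an edge $e=uv$ of $G'$ with $u\in U$, define
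$$\hat w(e):=(1-\varepsilon)\cdot\begin{cases}w'(e)&\text{if $u$ is not free},\\[2pt]0&\text{if $u$ is free, and $e\in M$ or $s(e)<\varepsilon$},\\[2pt]\dfrac{a(e)\,1[t_u=1]+b(e)\,1[t_u=t_v+1\le L]}{\pi(t_u)}&\text{otherwise.}\end{cases}$$
Put $g:=w'-\hat w$ and $w'':=\hat w+\sum_eg(e)R_e$, now using the reservoir $Z'$. The vertex sums of $w''$ on $G'$ are 1. We show that the labels can be chosen so that $w''\ge0$.

Conditional on the label of $x$, if it has one, $\hat w(x)$ is a sum of independent terms of size $O(\log n/(p\varepsilon n))$. Its conditional mean is at most $1-\varepsilon$. For $x\in V$ this holds edge by edge. For free $x\in U$ it follows from $\pi(1)=p_0$ and $\pi(t)=(1-p_0)\pi(t-1)$. By Hoeffding's inequality, $g(x)<0$ has probability $e^{-\Omega(\Lambda)}$. If these events are avoided, all terms $g(x)D_x$ are nonnegative.

The remaining terms affect only edges $f$ inside $Z'$. For these we must show that
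$$\Xi_f:=(1-\varepsilon)w'(f)+\sum_eg(e)\big(T_e(f)+S_e(f)\big)\ge0.$$
If $s(f)<\varepsilon/2$, then $S_e(f)=0$. Also, $T_e(f)>0$ implies $s(e)<\varepsilon$ and hence $g(e)\ge0$. So we may assume $s(f)\ge\varepsilon/2$.

Every edge has $0\le\mathbb Eg(e)\le w'(e)$. Unless $e\in M$ or $s(e)<\varepsilon$, it even has $\mathbb Eg(e)\le3\varepsilon w'(e)$. By (5), it follows that $\mathbb Eg(x)=O(\varepsilon\log n)$ at every vertex. The terms $T_e$ have nonnegative mean. By (6), the terms $S_e$ have total mean $o(1/n)$, and they occur only if $f$ is heavy. Thus $\mathbb E\Xi_f=\Omega(\varepsilon/n)$.

By (6), the coefficients $|T_e(f)+S_e(f)|$ are at most $\Lambda^{O(1)}n^{-2}$, and their sum is $\Lambda^{O(1)}$. Each label affects $O(n)$ values of $g$, each by at most $\Lambda^{O(1)}/(\varepsilon n)$. Each value depends on at most two labels. So the influences of the labels on $\Xi_f$ have maximum $\Lambda^{O(1)}/(\varepsilon n^2)$ and sum $\Lambda^{O(1)}/(\varepsilon n)$. McDiarmid's inequality gives
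$$\Pr(\Xi_f<0)\le\exp\big(-\varepsilon^4n/\Lambda^{O(1)}\big).$$
By the local lemma, we can choose the labels so that $w''\ge0$.

Take a perfect matching $M'$ of $G'$ in the support of $w''$. All edges of routes meet $Z'$. Therefore every edge $uv\in M'$ with two free ends lies outside $M$ and satisfies $t_u=t_v+1$. Each strand edge of $M$ meets $V(F)$, so it is not in $M'$ either. Hence $M\cup F\cup M'$ is a cycle factor of $\hat G$.

Along a cycle of free vertices, suitably oriented, the label would be constant on edges of $M$ and increase on edges of $M'$. This is impossible, so every cycle contains a strand. ∎

### 4.3. Gluing the cycles and proof of Theorem 4

*Proof of Theorem 4.* Start with the cycle factor from Lemma 16. Consider the switches from Lemma 14 one at a time, and perform a switch whenever its edge and its switch path lie on different cycles. The switches are vertex-disjoint, so each is still available when its turn comes. None removes an edge of $\Delta$.

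Cycles are only ever merged, so at the end the vertices of all strands of one cluster lie on a single cycle. The edges of $\Delta$ connect all clusters, so this is the same cycle for every cluster. Every original cycle contained a strand, and hence only one cycle remains. It spans $\hat G$, which contains $U$, so it is a saturating cycle of $G$.

Finally, orient this cycle and assign each omitted vertex of $V$ to a neighbor $u\in U$. Insert the vertices assigned to $u$ directly after $u$. They have distance 2 from each other and from the old successor of $u$, so each insertion adds 2 to the length. The total length is $2|U|+2(|V|-|U|)=2|V|$, and the enumeration is tight. ∎

## 5. Proof of Theorem 3

It remains to treat symmetric intervals that contain almost all levels. Here we glue along 4-cycles: two parallel edges on different cycles are replaced by the other two edges of their 4-cycle. We begin with two dimensions.

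**Lemma 17.** *Let $t\ge0$, let $a\ge2$ be even and $b\ge1$ odd, and suppose that $a,b\ge10t$. The graph*
$$\{(x,y)\in[0,a]\times[0,b]:\ t\le x+y\le a+b-t\}$$
*has a cycle factor that contains the segments $[2t,a-t]\times\{y\}$ for $0\le y\le b'$, and in which every cycle contains one of these segments. Here $b'\ge b-2t-2$, and $b'=b$ if $t=0$.*

*Proof.* If $t>0$, we remove the following cycle. It zigzags through levels $t$ and $t+1$ from $(0,t+1)$ to $(t+1,0)$. It then runs straight to $(a,0)$ and on to $(a,b-t-1)$, and zigzags through the top two levels to $(a-t-1,b)$. It is closed by a Hamilton path of the L-shaped strip
$$\big(\{0,1\}\times[t+1,b]\big)\cup\big([0,a-t-1]\times\{b-1,b\}\big).$$
To find this path, start at $(0,t+1)$ and traverse the strip rung by rung, treating the $2\times2$ corner as one unit. The corner can be traversed from either entry vertex. As the strip has even order and $a+b$ is odd, the path ends at $(a-t-1,b)$.

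What remains is a translate by $(2,1)$ of the graph with parameters $(a-3,b-3,t-1)$. This step only used that $a+b$ is odd, so we can perform it $t$ times. The resulting cycles contain the required segments for $y<t$, and they leave the rectangle $[2t,a-t]\times[t,b-2t]$.

Group its lines of constant $y$ into consecutive pairs, and cover each pair by its boundary cycle. If the number of lines is odd, then each line has even order. In this case we cover the last three lines by one cycle, which runs along the first of them and returns rung by rung through the other two. For $t=0$ the number of lines is even. ∎

*Proof of Theorem 3.* Put $\delta:=10^{-4}/\kappa$. The two classes of $G=P_{[k,N-k]}$ have the same size, so Theorem 4 settles the case $k\ge\delta N$. Assume that $k<\delta N$.

Write $P=A\times B$, where $B$ consists of the $\lceil n/(100\kappa)\rceil$ longest chains. If necessary, move one chain of odd length into or out of $B$ so that the total length $N_B$ is odd. For large $n$, the number $n_B$ of its coordinates is $\Omega(n)$, and
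$$N/(200\kappa)\le N_B\le N/50,\qquad n_B\le N/50,\qquad k\le N_B/50.$$
The total length of $A$ is even, say $2h$, with $h\ge0.49N$.

The grid $B$ has even order and at least two coordinates, so it has a Hamilton cycle $H$. Its level $(N_B-1)/2$ has at least $\binom{n_B}{\lfloor n_B/2\rfloor}\ge2n$ vertices. So there is a matching $E_0\subseteq H$ of $2n$ edges, each meeting that level.

Partition $A$ and $B$ into symmetric chains [BEK51]. Call a chain $C$ of $A$ *tall* if it starts below level $k$. We claim that for every tall $C$, the graph $G\cap(C\times B)$ has a Hamilton cycle that contains the copies of $E_0$ over both vertices of $C$ on levels $h$ and $h+1$.

For each chain $D$ of $B$, apply Lemma 17 to $G\cap(C\times D)$. If $C$ and $D$ start on levels $c$ and $d$, its parameter is $t=\max(0,k-c-d)$. When $t>0$, both chains have length at least $48k$.

We obtain a cycle factor of $G\cap(C\times B)$ and a set $B'\subseteq B$, which consists of an initial segment of each $D$. For each $y\in B'$, the factor contains the segment of $C\times\{y\}$ between the $A$-levels $2k$ and $2h-k$. Every cycle contains such a segment. The set $B'$ includes all levels up to $(N_B+1)/2$, so it is connected.

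For each $yy'\in E_0$, cut the segments of $y$ and $y'$ between the $A$-levels $h$ and $h+1$, and insert the two copies of $yy'$ there. Every cycle of the new factor contains the lower or the upper half of a segment.

Properly color the edges of $B$ with $2n_B$ colors. Reserve for each color one edge of $C$ in the lower half and one in the upper half. These edges can be chosen pairwise disjoint and away from levels $h$ and $h+1$. Each edge of $B'$ now spans two 4-cycles with the edges reserved for its color, and all these 4-cycles are disjoint.

Go through them, gluing whenever two different cycles are involved. Since $B'$ is connected, all lower halves end up on one cycle, and so do all upper halves. The segment of $y=0$ was not cut, so these two cycles coincide. This proves the claim.

If $x\in A$ lies on no tall chain, then $\{x\}\times B\subseteq G$, and we cover this fiber by a copy of $H$. Let $A'$ consist of these vertices $x$ together with levels $h$ and $h+1$ of $A$. The set $A'$ is connected, because these two levels are connected and every chain meets level $h$. We now have a cycle factor of $G$ that contains $\{x\}\times E_0$ on one cycle for every $x\in A'$, and every cycle contains such a copy.

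Properly color the edges of $A$ with the $2n$ edges of $E_0$. Each edge of $A'$ spans a 4-cycle with its color, and these 4-cycles are disjoint. Gluing along them as before, in the manner of [BP82], yields a Hamilton cycle of $G$. ∎
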